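# Reverse Kröger inequalities for Neumann eigenvalues of convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Neumann eigenvalues of every bounded convex domain $\Omega\subset\mathbb R^d$ satisfy
$$\sum_{k\ge0}e^{-t\mu_k(\Omega)}\le\sum_{j=0}^d\frac{V_j(\Omega)}{(4\pi t)^{j/2}}\qquad\text{for all }t>0,$$
where $V_0,\dots,V_d$ are the intrinsic volumes. None of the $d+1$ coefficients can be lowered. We also prove a Neumann inequality of Berezin–Li–Yau type, and we deduce a reverse form of Kröger's volume bound for each eigenvalue, with explicit constants.

**Résumé.** Nous majorons la trace de la chaleur de Neumann d'un domaine convexe, en tout temps et en toute dimension, par une combinaison de ses volumes intrinsèques dont chaque coefficient est optimal. Nous établissons aussi une inégalité de type Berezin–Li–Yau, qui fournit une forme inverse explicite de l'inégalité de Kröger.

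## 1. Introduction

Throughout the paper, $\Omega\subset\mathbb R^d$ is a nonempty, bounded, open, convex set of volume $|\Omega|$, surface area $|\partial\Omega|$ and diameter $D_\Omega$. The problem
$$-\Delta u=\mu u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega$$
has eigenvalues $0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots$. By Weyl's law, $\mu_k(\Omega)$ is asymptotic to
$$W_k(\Omega)=4\pi^2\Big(\frac{k}{\omega_d|\Omega|}\Big)^{2/d},$$
where $\omega_d$ is the volume of the unit ball $B_1$.

Much is known about upper bounds. Pólya conjectured that $\mu_k\le W_k$; a proof for simply connected planar Lipschitz domains was recently given in [21]. In every dimension, Kröger [13] proved
$$\mu_k(\Omega)\le\Big(\frac{d+2}2\Big)^{2/d}W_k(\Omega).\tag{1.1}$$
His estimate for sums of eigenvalues also gives the sharp inequality
$$\sum_{k\ge0}e^{-t\mu_k(\Omega)}\ge\frac{|\Omega|}{(4\pi t)^{d/2}}.\tag{1.2}$$
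In [14] he found the supremum of $D_\Omega^2\mu_k(\Omega)$ over convex sets for every $k$ and $d$. Bucur, Gentile and Henrot [5] refined this last bound by a term measuring the flatness of $\Omega$.

Sharp lower bounds are scarcer. For $k=1$ there is the Payne–Weinberger inequality $D_\Omega^2\mu_1\ge\pi^2$ [20], with its quantitative form [1]. For higher $k$, the numerical minimizers of $D_\Omega^2\mu_k$ found in [3] change with $k$, and no formula is known for the minimum. Bounds of the right order follow from heat kernel estimates [17]. Farrington [6] proved that minimizers converge to a ball as $k\to\infty$ in fixed dimension. Frank and Larson [7] obtained two-term estimates for Riesz means that are uniform over convex sets. These works are the closest to ours. Their error terms carry dimensional constants which are not meant to be optimal.

We look for a sharp lower bound on the whole spectrum, that is, a reverse form of (1.2). For Dirichlet eigenvalues, the volume term alone bounds the heat trace from above [10], and the same holds for Riesz means of order at least one [2, 16]. This is impossible in the Neumann case. A convex domain can collapse onto a set of any dimension $j<d$, losing its volume while keeping a $j$-dimensional spectrum. An upper bound must therefore account for the Weyl term of every dimension from $0$ to $d$.

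Our main result says that the sum of these unavoidable terms is enough. Let $V_j(\Omega)$ be the intrinsic volumes (see Section 2). In particular $V_d=|\Omega|$, $V_{d-1}=|\partial\Omega|/2$ and $V_0=1$.

**Theorem 1.1.** *For every $d\ge1$, every bounded open convex set $\Omega\subset\mathbb R^d$ and every $t>0$,*
$$\sum_{k\ge0}e^{-t\mu_k(\Omega)}\le\sum_{j=0}^d\frac{V_j(\Omega)}{(4\pi t)^{j/2}}.\tag{1.3}$$

**Theorem 1.2.** *Every coefficient in (1.3) is sharp. More precisely, fix $d$. If (1.3) holds for all $\Omega$ and $t$ with $V_j$ replaced by $c_jV_j$, then $c_j\ge1$ for $j=0,\dots,d$.*

In the plane, (1.2) and (1.3) read
$$0\le\sum_{k\ge0}e^{-t\mu_k(\Omega)}-\frac{|\Omega|}{4\pi t}\le\frac{|\partial\Omega|}{4\sqrt{\pi t}}+1.$$
For $4\pi t=1$, the right-hand side of (1.3) is the Wills functional. Wills [22] conjectured that it bounds the number of lattice points of a convex body, and Hadwiger [9] disproved this in high dimension. The spectral analogue (1.3) holds in all dimensions.

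The method also applies to Riesz means and to the counting function $N_\Omega(\Lambda)=\#\{k\ge0:\mu_k(\Omega)\le\Lambda\}$. Put
$$\delta_\Omega(z)=\operatorname{dist}(z,\Omega),\qquad L_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+\frac d2+1)}.$$

**Theorem 1.3.** *For $\gamma\ge3/2$ and $\lambda>0$,*
$$\sum_{k\ge0}\big(\lambda-\mu_k(\Omega)\big)_+^\gamma\le L_{\gamma,d}\,\lambda^{\gamma+d/2}\int_{\mathbb R^d}\exp\Big(-\frac{\lambda\,\delta_\Omega(z)^2}{e^2(\gamma+d/2)}\Big)dz.\tag{1.4}$$
*Moreover, for $\Lambda>0$,*
$$N_\Omega(\Lambda)\le\frac{13}4\,L_{0,d}\,\Lambda^{d/2}\int_{\mathbb R^d}\exp\Big(-\frac{2\Lambda\,\delta_\Omega(z)^2}{e^2d}\Big)dz.\tag{1.5}$$

The integrals tend to $|\Omega|$ at high energy, so the constant $L_{\gamma,d}$ in (1.4) is sharp by Weyl's law. For individual eigenvalues we obtain the following bounds.

**Corollary 1.4.** *For every $k\ge1$,*
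$$\mu_k(\Omega)\ge7^{-2/d}\,W_k(\Omega)-11\Big(\frac{|\partial\Omega|}{|\Omega|}\Big)^2\tag{1.6}$$
*and*
$$V_1(\Omega)^2\mu_k(\Omega)\ge\frac{16\pi}{27}\log^3(k+1).\tag{1.7}$$
*Let $m_{k,d}$ be the infimum of $D_\Omega^2\mu_k(\Omega)$ over convex domains of $\mathbb R^d$, and let $w_{k,d}=16\pi^2(k/\omega_d^2)^{2/d}$ be the value of $W_k$ for the ball of diameter one. Then*
$$7^{-2/d}-82\,k^{-2/d}\le\frac{m_{k,d}}{w_{k,d}}\le\Big(\frac{d+2}2\Big)^{2/d}.\tag{1.8}$$

Inequalities (1.1) and (1.6) enclose $\mu_k$ with multiplicative constants tending to $1$ as $d\to\infty$. By (1.8), the ball is asymptotically optimal for the minimization problem of [3] whenever $d\to\infty$ and $k^{1/d}\to\infty$.

We prove (1.3)–(1.7) with an arbitrary log-concave weight. They therefore hold for the limit problems of collapsing domains used in [1, 5], and for all Dirichlet gaps $\lambda_{k+1}-\lambda_1$ (Remark 4.1). Optimality of all the constants is obtained only for the heat trace. In particular, we do not know whether
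$$N_\Omega(\Lambda)\le\sum_{j=0}^dL_{0,j}V_j(\Omega)\Lambda^{j/2},$$
even in the plane.

The proof of Theorem 1.1 has two steps. First we bound the heat trace by the squared Hilbert–Schmidt norm of a Gaussian conditional expectation. This uses a monotonicity property due to Klartag and Putterman [12], which Klartag and Lehec [11] applied to the slicing problem. We then estimate that norm by a change of variables built from the barycenters of the conditional measures at a range of scales. This second step is the main new ingredient, and it produces the sharp constants.

Section 2 collects the tools. Theorems 1.1 and 1.2 are proved in Section 3. Theorem 1.3 and Corollary 1.4 are proved in Section 4.

## 2. Notation and preliminaries

**Convex geometry.** The intrinsic volumes are defined by Steiner's formula
$$|\Omega+rB_1|=\sum_{j=0}^d\omega_{d-j}V_j(\Omega)\,r^{d-j}.$$
The functional $V_j$ is homogeneous of degree $j$. For a box, it is the $j$-th elementary symmetric function of the side lengths. Since $\omega_m\Gamma(1+m/2)=\pi^{m/2}$, the layer cake formula gives Hadwiger's identity [8]: for $\tau>0$,
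$$\int_{\mathbb R^d}e^{-\delta_\Omega(z)^2/\tau}dz=\int_0^\infty|\Omega+\sqrt{\tau x}\,B_1|\,e^{-x}dx=\sum_{j=0}^d(\pi\tau)^{(d-j)/2}V_j(\Omega).\tag{2.1}$$
We shall also use McMullen's inequality [18]
$$\sum_{j=0}^dV_j(\Omega)\le e^{V_1(\Omega)}.\tag{2.2}$$
By the Brunn–Minkowski inequality, $r\mapsto\log|\Omega+rB_1|$ is concave. By the isodiametric inequality, $|\Omega+rB_1|\le\omega_d(D_\Omega/2+r)^d$. These two facts give, for $r\ge0$,
$$|\Omega+rB_1|\le|\Omega|\,e^{r|\partial\Omega|/|\Omega|},\qquad|\Omega+rB_1|\le\omega_d\Big(\frac{D_\Omega}2\Big)^de^{2dr/D_\Omega}.\tag{2.3}$$

**The weighted problem.** Let $p:\Omega\to(0,\infty)$ be log-concave, extended by zero outside $\Omega$. It is bounded because $\Omega$ is bounded. We set
$$R(u)=\frac{\int_\Omega|\nabla u|^2p\,dx}{\int_\Omega u^2p\,dx},\qquad\mu_k(\Omega,p)=\inf_E\max_{0\ne u\in E}R(u),\tag{2.4}$$
where $E$ runs over the $(k+1)$-dimensional subspaces of $H^1(\Omega)$. By density it suffices to take $E\subset C^\infty(\overline\Omega)$. The choice $p=1$ gives $\mu_k(\Omega)$. The weights produced by collapsing convex domains are powers of concave functions [1, 5], so they are admissible.

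**Gaussian smoothing.** For $s>0$ let
$$g_s(y)=(2\pi s)^{-d/2}e^{-|y|^2/(2s)},\qquad p_s=p*g_s=e^{-U_s}.$$
Thus $\partial_sp_s=\frac12\Delta p_s$. For each $y\in\mathbb R^d$ we introduce a probability measure on $\Omega$, the corresponding averaging operator, and the barycenter:
$$d\pi_{s,y}(x)=\frac{g_s(y-x)\,p(x)}{p_s(y)}\,dx,\qquad Q_su(y)=\int u\,d\pi_{s,y},\qquad a_s(y)=\int x\,d\pi_{s,y}(x).$$
By convexity, $a_s(y)\in\Omega$. By Fubini's theorem, $\int_{\mathbb R^d}(Q_su)\,p_s=\int_\Omega u\,p$.

The density of $\pi_{s,y}$ is a Gaussian of covariance $sI$ times a log-concave function. For such a measure, the Brascamp–Lieb inequality [4] states that
$$\operatorname{Var}_{\pi_{s,y}}(u)\le s\int|\nabla u|^2d\pi_{s,y}\qquad\text{for every Lipschitz }u.\tag{2.5}$$
Applied to linear functions, it shows that the covariance matrix of $\pi_{s,y}$ is at most $sI$.

Differentiating under the integral sign gives
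$$\nabla U_s(y)=\frac{y-a_s(y)}s,\qquad\nabla Q_su(y)=\frac1s\int\big(x-a_s(y)\big)u(x)\,d\pi_{s,y}(x).\tag{2.6}$$
Hence the vector field
$$b_s(y):=s\nabla U_s(y)=y-a_s(y)$$
has a symmetric differential, and
$$0\le Db_s=sD^2U_s=I-\frac1s\operatorname{Cov}(\pi_{s,y})\le I.\tag{2.7}$$

The next lemma comes from [12]; see also [11]. We include its proof.

**Lemma 2.1.** *Let $0\ne u\in C^\infty(\overline\Omega)$ and $u_s=Q_su$. For every $s>0$,*
$$\int_{\mathbb R^d}|\nabla u_s|^2p_s\le R(u)\int_{\mathbb R^d}u_s^2\,p_s,\qquad\int_{\mathbb R^d}u_s^2\,p_s\ge e^{-sR(u)}\int_\Omega u^2p.\tag{2.8}$$

*Proof.* Put $M(s)=\int u_s^2p_s$ and $\mathcal E(s)=\int|\nabla u_s|^2p_s$. Convolution with a Gaussian is injective, so $M(s)>0$.

Since $\Omega$ is bounded, iterating (2.6) shows that $u_s$, $a_s$ and all their spatial derivatives are bounded, locally uniformly in $s>0$. Moreover, $\nabla U_s$ grows linearly and $p_s$ has Gaussian decay. This justifies the differentiations and integrations by parts below.

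Both $p_s$ and $u_sp_s$ solve the heat equation. Therefore
$$\partial_su_s=\mathcal A_su_s,\qquad\text{where }\ \mathcal A_s=\tfrac12\Delta-\nabla U_s\cdot\nabla.$$
Integration by parts gives $\int(\mathcal A_sF)p_s=-\frac12\int(\Delta F)p_s$. Consequently,
$$\frac d{ds}\int F_s\,p_s=\int(\partial_sF_s-\mathcal A_sF_s)\,p_s.$$
We apply this to $F_s=u_s^2$ and to $F_s=|\nabla u_s|^2$, and obtain
$$M'=-\mathcal E,\qquad\mathcal E'=-\int\big(|D^2u_s|^2+2D^2U_s\nabla u_s\cdot\nabla u_s\big)p_s.$$

Let $\mathcal L_s=\Delta-\nabla U_s\cdot\nabla$, so that $\mathcal E=-\int u_s(\mathcal L_su_s)p_s$. The Cauchy–Schwarz inequality, Bochner's identity and $D^2U_s\ge0$ give
$$\frac{\mathcal E^2}M\le\int(\mathcal L_su_s)^2p_s=\int\big(|D^2u_s|^2+D^2U_s\nabla u_s\cdot\nabla u_s\big)p_s\le-\mathcal E'.$$
It follows that $(\mathcal E/M)'=(\mathcal E'M+\mathcal E^2)/M^2\le0$.

It remains to examine $s\to0$. For a unit vector $\theta$, (2.5) and (2.6) give
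$$|\theta\cdot\nabla u_s(y)|^2\le s^{-2}\operatorname{Var}_{\pi_{s,y}}(\theta\cdot x)\operatorname{Var}_{\pi_{s,y}}(u)\le Q_s(|\nabla u|^2)(y).$$
Hence $\mathcal E(s)\le\int_\Omega|\nabla u|^2p$. By (2.5) again,
$$0\le\int_\Omega u^2p-M(s)=\int\operatorname{Var}_{\pi_{s,y}}(u)\,p_s(y)\,dy\le s\int_\Omega|\nabla u|^2p.$$
Thus $M(0^+)=\int_\Omega u^2p$, and the nonincreasing function $\mathcal E/M$ is at most $R(u)$. This is the first inequality in (2.8). The second follows by integrating $(\log M)'=-\mathcal E/M\ge-R(u)$. $\square$

**Lieb–Thirring inequalities.** The following theorem of Laptev and Weidl [15] is used only in Section 4.

**Theorem 2.2.** *Let $d\ge1$ and $\gamma\ge3/2$. Let $q\in L^1_{\rm loc}(\mathbb R^d)$ be real, with negative part $q_-\in L^{\gamma+d/2}(\mathbb R^d)$. Then the negative eigenvalues $e_k$ of $-\Delta+q$ on $L^2(\mathbb R^d)$ satisfy*
$$\sum_k|e_k|^\gamma\le L_{\gamma,d}\int_{\mathbb R^d}q_-^{\gamma+d/2}.$$

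## 3. Proof of Theorems 1.1 and 1.2

We first bound the heat trace by an explicit integral.

**Proposition 3.1.** *For every $t>0$,*
$$\sum_{k\ge0}e^{-t\mu_k(\Omega,p)}\le(4\pi t)^{-d/2}\int_{\mathbb R^d}\frac{p_{t/2}(y)}{p_t(y)}\,dy.\tag{3.1}$$

*Proof.* We may assume that the right-hand side is finite. The operator
$$Q_t:L^2(\Omega,p\,dx)\to L^2(\mathbb R^d,p_t\,dy)$$
has kernel $g_t(y-x)/p_t(y)$. Since $g_t^2=(4\pi t)^{-d/2}g_{t/2}$,
$$\|Q_t\|_{\rm HS}^2=\int_{\mathbb R^d}\int_\Omega\frac{g_t(y-x)^2}{p_t(y)}\,p(x)\,dx\,dy=(4\pi t)^{-d/2}\int_{\mathbb R^d}\frac{p_{t/2}}{p_t}.$$
So $Q_t^*Q_t$ is compact, and its eigenvalues $\beta_0\ge\beta_1\ge\cdots$ add up to the right-hand side of (3.1).

Let $E\subset C^\infty(\overline\Omega)$ have dimension $k+1$. The max–min principle and Lemma 2.1 give
$$\beta_k\ge\min_{0\ne u\in E}\frac{\int(Q_tu)^2p_t}{\int u^2p}\ge\exp\Big(-t\max_{0\ne u\in E}R(u)\Big).$$
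Optimizing over $E$ yields $\beta_k\ge e^{-t\mu_k(\Omega,p)}$. We conclude by summing over $k$. $\square$

**Remark 3.2.** Bounding one of the two factors $g_t(y-x)$ by its supremum over $x\in\Omega$ gives
$$\|Q_t\|_{\rm HS}^2\le\int_{\mathbb R^d}\sup_{x\in\Omega}g_t(y-x)\,dy=\sum_{j=0}^d\frac{V_j(\Omega)}{(2\pi t)^{j/2}}.$$
This is how the Wills functional appears in universal coding [19]. For our purpose it loses a factor $2^{j/2}$ in the $j$-th term, and so misses the Weyl constant. The next proposition removes the loss by using log-concavity a second time.

**Proposition 3.3.** *There is a smooth injective map $\Psi:\mathbb R^d\to\mathbb R^d$ with $\det D\Psi>0$ such that*
$$\frac{p_{1/2}(y)}{p_1(y)}\le\exp\Big(-\frac{\delta_\Omega(\Psi(y))^2}4\Big)\det D\Psi(y)\qquad\text{for all }y\in\mathbb R^d.\tag{3.2}$$

*Proof.* The heat equation for $p_s$ reads $\partial_sU_s=\frac12(\Delta U_s-|\nabla U_s|^2)$. We integrate it over $[1/2,1]$ at fixed $y$ and use $\nabla U_s=b_s/s$:
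$$\log\frac{p_{1/2}}{p_1}=\frac12\int_{1/2}^1\operatorname{div}b_s\,\frac{ds}s-\frac12\int_{1/2}^1|b_s|^2\,\frac{ds}{s^2}.$$
Both $ds/(s\log2)$ and $ds/s^2$ are probability measures on $[1/2,1]$. We average $b_s$ against each of them:
$$\bar b=\frac1{\log2}\int_{1/2}^1b_s\,\frac{ds}s,\qquad\hat b=\int_{1/2}^1b_s\,\frac{ds}{s^2}.$$
Jensen's inequality, applied to the quadratic term, gives
$$\frac{p_{1/2}}{p_1}\le2^{\frac12\operatorname{tr}D\bar b}\;e^{-|\hat b|^2/2}.\tag{3.3}$$
Define
$$\Psi(y)=y+(\sqrt2-1)\,\bar b(y).$$
We estimate the two factors in (3.3) separately.

**Estimate of the first factor.** By (2.7), $D\bar b$ is symmetric with eigenvalues in $[0,1]$. Thus $D\Psi\ge I$, and
$$(\Psi(y)-\Psi(y'))\cdot(y-y')\ge|y-y'|^2.$$
So $\Psi$ is injective with positive Jacobian. By convexity, $2^{x/2}\le1+(\sqrt2-1)x$ for $x\in[0,1]$. Multiplying this inequality over the eigenvalues of $D\bar b$ gives
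$$2^{\frac12\operatorname{tr}D\bar b}\le\det D\Psi.\tag{3.4}$$

**Estimate of the second factor.** The function
$$w(s)=\frac{\sqrt2}{s^2}-\frac{\sqrt2-1}{s\log2}$$
has integral $\sqrt2-(\sqrt2-1)=1$ over $[1/2,1]$. It is positive on this interval, because
$$\frac{\sqrt2}s>1>\frac{\sqrt2-1}{\log2}.$$
Since $y-b_s(y)=a_s(y)$, we have
$$\Psi(y)-\sqrt2\,\hat b(y)=y-\int_{1/2}^1w(s)\,b_s(y)\,ds=\int_{1/2}^1w(s)\,a_s(y)\,ds.$$
The last expression is an average of points of $\Omega$, so it lies in $\overline\Omega$. Hence $\delta_\Omega(\Psi(y))\le\sqrt2\,|\hat b(y)|$, which means that
$$e^{-|\hat b|^2/2}\le e^{-\delta_\Omega(\Psi)^2/4}.\tag{3.5}$$

Inserting (3.4) and (3.5) into (3.3) proves (3.2). $\square$

*Proof of Theorem 1.1.* We prove the inequality for $\mu_k(\Omega,p)$. Dilating $\Omega$ and $p$ by the factor $t^{-1/2}$ multiplies the eigenvalues by $t$ and $V_j$ by $t^{-j/2}$. We may therefore assume $t=1$.

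Propositions 3.1 and 3.3, together with the change of variables $z=\Psi(y)$, give
$$\sum_{k\ge0}e^{-\mu_k(\Omega,p)}\le(4\pi)^{-d/2}\int_{\mathbb R^d}e^{-\delta_\Omega(\Psi(y))^2/4}\det D\Psi(y)\,dy\le(4\pi)^{-d/2}\int_{\mathbb R^d}e^{-\delta_\Omega(z)^2/4}dz.$$
By (2.1) with $\tau=4$, the last quantity equals $\sum_{j=0}^d(4\pi)^{-j/2}V_j(\Omega)$. $\square$

### 3.1. Proof of Theorem 1.2

Take $t=1/(4\pi)$. The Neumann heat trace of an interval of length $\ell$ is
$$\sum_{n\ge0}e^{-\pi n^2/(4\ell^2)}\ge\max\{1,\ell\},$$
as one sees by keeping the first term or by comparing with an integral.

Fix $j\in\{0,\dots,d\}$ and consider the collapsing boxes $\Omega_\varepsilon=(0,\ell)^j\times(0,\varepsilon)^{d-j}$. By separation of variables, their heat trace is at least $\ell^j$. As $\varepsilon\to0$, $V_i(\Omega_\varepsilon)$ tends to $\binom ji\ell^i$ for $i\le j$ and to $0$ for $i>j$. The assumed inequality therefore implies
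$$\ell^j\le\sum_{i=0}^jc_i\binom ji\ell^i.$$
Dividing by $\ell^j$ and letting $\ell\to\infty$ gives $c_j\ge1$. $\square$

## 4. Riesz means and explicit eigenvalue bounds

In this section $\mu_k$ stands for $\mu_k(\Omega,p)$, and $N$ is the corresponding counting function.

*Proof of Theorem 1.3.* Put $n=\gamma+d/2$ and $s=n/(2\lambda)$. Consider the potential
$$q_s=\frac{\Delta\sqrt{p_s}}{\sqrt{p_s}}=\frac{|b_s|^2}{4s^2}-\frac{\operatorname{tr}Db_s}{2s}.$$
It is smooth and tends to $+\infty$ at infinity. Hence $-\Delta+q_s$ has discrete spectrum $\nu_0\le\nu_1\le\cdots$ on $L^2(\mathbb R^d)$.

The linear map $u\mapsto\psi=\sqrt{p_s}\,Q_su$ is injective from $C^\infty(\overline\Omega)$ into the form domain. Integration by parts and Lemma 2.1 give
$$\int\big(|\nabla\psi|^2+q_s\psi^2\big)=\int|\nabla Q_su|^2p_s\le R(u)\int\psi^2.$$
By the min–max principle, $\nu_k\le\mu_k$ for all $k$.

We apply Theorem 2.2 to $q=q_s-\lambda$. Using $(1-x)_+^n\le e^{-nx}$ and $n/\lambda=2s$, we obtain
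$$\sum_k(\lambda-\mu_k)_+^\gamma\le L_{\gamma,d}\int(\lambda-q_s)_+^n\,dy\le L_{\gamma,d}\lambda^n\int\exp\Big(\operatorname{tr}Db_s-\frac{\lambda|b_s|^2}n\Big)dy.\tag{4.1}$$
Now set
$$\Phi(y)=y+(e-1)\,b_s(y)=a_s(y)+e\,b_s(y).$$
By (2.7), $D\Phi\ge I$, so $\Phi$ is injective. The inequality $e^x\le1+(e-1)x$ on $[0,1]$ gives $e^{\operatorname{tr}Db_s}\le\det D\Phi$. Since $a_s(y)\in\Omega$, we also have $\delta_\Omega(\Phi)\le e|b_s|$. The change of variables $z=\Phi(y)$ in (4.1) proves (1.4).

To prove (1.5), take $\gamma=3/2$ and $\lambda=2n\Lambda/d$. Then $\lambda-\Lambda=2\gamma\Lambda/d$, and the integrals in (1.4) and (1.5) coincide. The left-hand side of (1.4) is at least $N(\Lambda)(\lambda-\Lambda)^\gamma$. With $\varphi(x)=\Gamma(x+1)e^xx^{-x}$, we compute
$$\frac{L_{\gamma,d}\,\lambda^n}{(\lambda-\Lambda)^\gamma}=\frac{\varphi(\gamma)\,\varphi(d/2)}{\varphi(n)}\,L_{0,d}\,\Lambda^{d/2}.$$
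The function
$$\varphi(x)=\int_{\mathbb R}\Big(1+\frac rx\Big)_+^xe^{-r}dr$$
is nondecreasing, because its integrand is nondecreasing in $x$. Hence the quotient $\varphi(\gamma)\varphi(d/2)/\varphi(n)$ is at most $\varphi(3/2)=3.24\ldots<13/4$. $\square$

*Proof of Corollary 1.4.* Suppose that $A,\sigma>0$ satisfy $|\Omega+rB_1|\le Ae^{\sigma r}$ for all $r\ge0$. Since $\sigma\sqrt{\tau x}\le(\sigma^2\tau+x)/2$, formula (2.1) gives
$$\int_{\mathbb R^d}e^{-\delta_\Omega^2/\tau}\le2A\,e^{\sigma^2\tau/2}.$$
Let $\eta=e^2\sigma^2/2$ and $\Lambda=\mu_k+\eta$. We use the last bound in (1.5), with $\tau=e^2d/(2\Lambda)$:
$$k\le N(\Lambda)\le7\,L_{0,d}\,A\,\big(\Lambda e^{\eta/\Lambda}\big)^{d/2}.$$
Because $\eta/\Lambda\le1$ and $e^3/2<11$,
$$\Lambda e^{\eta/\Lambda}\le\Lambda+(e-1)\eta=\mu_k+e\eta\le\mu_k+11\sigma^2.$$
Recalling that $L_{0,d}=\omega_d/(2\pi)^d$, we arrive at
$$\mu_k\ge7^{-2/d}\,4\pi^2\Big(\frac k{\omega_dA}\Big)^{2/d}-11\sigma^2.\tag{4.2}$$
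With the first inequality in (2.3), this is (1.6).

With the second inequality in (2.3), (4.2) becomes
$$D_\Omega^2\mu_k\ge7^{-2/d}w_{k,d}-44d^2.$$
Since $\Gamma(1+x)\ge(x/e)^x$,
$$w_{k,d}=16\,\Gamma(1+d/2)^{4/d}k^{2/d}\ge4e^{-2}d^2k^{2/d}.$$
Thus $44d^2\le11e^2k^{-2/d}w_{k,d}\le82\,k^{-2/d}w_{k,d}$, which proves the lower bound in (1.8). The upper bound is (1.1) for the ball.

Finally, Theorem 1.1 and (2.2), the latter applied to $(4\pi t)^{-1/2}\Omega$, give
$$(k+1)\,e^{-t\mu_k}\le\exp\Big(\frac{V_1(\Omega)}{\sqrt{4\pi t}}\Big)\qquad\text{for all }t>0.$$
Therefore
$$\log(k+1)\le\inf_{t>0}\Big(t\mu_k+\frac{V_1(\Omega)}{\sqrt{4\pi t}}\Big)=3\Big(\frac{V_1(\Omega)^2\mu_k}{16\pi}\Big)^{1/3},$$
which is (1.7). $\square$

**Remark 4.1 (Dirichlet gaps).** Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\Omega$. The first eigenfunction $\phi>0$ is log-concave [4]. For $v\in C_c^\infty(\Omega)$,
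$$\int_\Omega\Big|\nabla\frac v\phi\Big|^2\phi^2=\int_\Omega\big(|\nabla v|^2-\lambda_1v^2\big).$$
Hence $\mu_k(\Omega,\phi^2)\le\lambda_{k+1}-\lambda_1$, and (1.3)–(1.7) remain true with $\mu_k(\Omega)$ replaced by $\lambda_{k+1}-\lambda_1$. In particular,
$$\sum_{k\ge1}e^{-t\lambda_k}\le e^{-t\lambda_1}\sum_{j=0}^d\frac{V_j(\Omega)}{(4\pi t)^{j/2}}.$$

**Remark 4.2.** We do not claim that the numerical constants in Corollary 1.4 are sharp. However, (1.6) and (1.7) have the right order among bounds valid in all dimensions.

For the unit ball, a linear test function gives $\mu_1\le d+2$, while $W_1\ge d^2/e^2$ and $|\partial B_1|/|B_1|=d$. Letting $d\to\infty$ shows that the constant $11$ in (1.6) cannot be replaced by a number below $e^{-2}$.

For the unit cube and $k=2^d-1$, we have $V_1=d$ and $\mu_k\le\pi^2d$. So $V_1^2\mu_k\le\pi^2d^3$, and the exponent $3$ in (1.7) is optimal.
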